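\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\g}[1]{g^{(#1)}}
\newcommand{\G}[1]{G^{(#1)}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Conventional and unconventional photon statistics to all orders and at any driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the high-order photon correlations of any finite network of lossy cavities, two-level systems and Kerr oscillators, under coherent driving of arbitrary strength and with dephasing of the nonlinear elements. The emission is the sum of the coherent field that would be detected with these elements removed, of intensity $n_0$, and of a quantum field whose correlators decay factorially. If $n_0=0$, Glauber's functions $\g{N}$ decay factorially too. If $n_0>0$, then $[\g{N}]^{1/N}\to n_0/n_s$, where $n_s$ is the intensity actually detected. In that case no blockade is exact at finite driving, and the orders that cancel at vanishing driving have zero density. At vanishing driving and without dephasing, the admixture of a squeezed and a coherent state is the two-photon truncation of a description that holds for all photon numbers: a laser interfering with independent two-level systems. In this limit we solve the Jaynes--Cummings model to all orders, and find that unconventional antibunching can cancel two orders at once or leave every order antibunched.
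\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Glauber characterized light by an infinite sequence of correlation functions $\g{N}$~\cite{glauber}. Most of what is known about photon blockade concerns its first few members. In the conventional blockade~\cite{imamoglu,birnbaum}, an anharmonic ladder of levels keeps a second photon out of a system that already holds one. In the unconventional blockade~\cite{carmichael85,cbr,liew,bamba,snijders,vaneph}, the two-photon amplitude is removed by an interference, which can be traced to squeezing~\cite{lemonde}.

Zubizarreta Casalengua, L\'opez Carre\~no, Laussy and del Valle~\cite{source} gathered these effects in one picture. For resonance fluorescence, the anharmonic oscillator, the Jaynes--Cummings model and microcavity polaritons, they showed that the population and $\g{2}$ are, to lowest order in the driving, those of a coherent state mixed with a squeezed state. They also proposed a classification in which conventional antibunching acts on all $N$, whereas unconventional antibunching acts on a single $N$ and leaves the other orders bunched. They point out that the Gaussian description fails at $N=3$ and at the next order in the driving. For the coupled systems, the classification rests on the orders $N\le4$.

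Here we lift the restrictions on the photon number, on the driving and on the size of the system together. The key step is to split off a different coherent component. Instead of the mean field, we take the field that remains when the nonlinear elements are removed. We prove that the rest of the emission has factorially small correlators, and deduce that one ratio of intensities fixes the growth or decay rate of $\g{N}$. Section~\ref{sec:review} recalls earlier results and sets the model. Section~\ref{sec:main} states the general results, and Section~\ref{sec:2ls} gives the all-order replacement of the Gaussian description. Sections~\ref{sec:kerr}--\ref{sec:pol} treat particular systems and Section~\ref{sec:end} concludes. The general proofs are in the Appendices.

\section{A short review of multiphoton correlations in blockades}
\label{sec:review}

All the $\g{N}$ are known at arbitrary driving in a few solvable cases, such as the single Kerr mode~\cite{drummond,roberts}, collectively coupled atoms in a waveguide~\cite{zeidan}, and one two-level system (2LS) mixed with a laser. The last was measured up to $N=3$ by Kim \emph{et al.}~\cite{kim}.

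For general systems, one expands in the driving. The leading order is a pure state~\cite{cbr}, and Lu \emph{et al.}~\cite{lu} gave a general expression for each $\g{N}$ in this limit. Abd-Rabbou and Qiao~\cite{aq} recently showed that the $N$-photon amplitude is a polynomial in the ratio of two drives. They also showed that $\g{2}$ of a driven cavity vanishes at most as the $K$th power of the population when the matter holds at most $K$ excitations, and that $\g{2}$ and $\g{3}$ of the Jaynes--Cummings model never cancel together. These are statements at fixed $N$ and weak driving. Moment and exponential bounds on the excitation number of bosonic master equations are also available~\cite{gonzalez,kuo}. Our argument needs a decay faster than any Poisson law, and a lower bound as well.

We consider finitely many elements with lowering operators $c_j$ and $n_j=c_j^\dagger c_j$. Each is a linear bosonic mode, a Kerr mode with real $U_j\neq0$, or a 2LS. The last two kinds are called nonlinear. In the frame of the laser,
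\begin{align}
\partial_t\rho&=-i(H\rho-\rho H^\dagger)+\sum_{jk}\Gamma_{jk}c_k\rho c_j^\dagger+\sum_{j\ \rm nonlinear}\kappa_j\Big(n_j\rho n_j-\tfrac12\{n_j^2,\rho\}\Big),\label{eq:me}\\
H&=\sum_{jk}h_{jk}c_j^\dagger c_k+\sum_{j\ \rm Kerr}\frac{U_j}{2}c_j^{\dagger2}c_j^2+\Omega(V+V^\dagger),\qquad V^\dagger=\sum_jf_jc_j^\dagger .\label{eq:H}
\end{align}
Here $h=\omega-i\Gamma/2$. The Hermitian matrix $\omega$ holds the detunings and couplings, the loss matrix $\Gamma$ is positive definite, and $\kappa_j\ge0$ are dephasing rates. The smallest eigenvalue of $\Gamma$ is our unit of frequency. The detected signal is any combination
\begin{equation}
s=\Omega\ell+\sum_ju_jc_j ,
\end{equation}
where $\Omega\ell$ is an optional homodyning field. This covers the four systems of Ref.~\cite{source}, the Tavis--Cummings and Bose--Hubbard models, and cascaded filters. In any steady state, we write
\begin{equation}
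\G{N}=\av{s^{\dagger N}s^N},\qquad n_s=\G{1},\qquad \g{N}=\G{N}/n_s^N .
\end{equation}

We fix an arbitrary $\Omega_{\max}$ and let $0<\Omega\le\Omega_{\max}$. The letter $C$ denotes large enough constants, not always the same. They depend on the network, on $\ell$ and $u$, and on $\Omega_{\max}$. They do not depend on $\Omega$ or on the photon number.

\section{Homodyne interferences to all orders}
\label{sec:main}

Let $h_{\rm lin}$ and $f_{\rm lin}$ be the restrictions of $h$ and $f$ to the linear modes. If the nonlinear elements were deleted, these modes would be in a coherent state of amplitudes $\alpha$, and the detector would receive an amplitude $\beta$, with
\begin{equation}
\alpha=-\Omega h_{\rm lin}^{-1}f_{\rm lin},\qquad \beta=\Omega\ell+\sum_{j\ \rm linear}u_j\alpha_j\equiv\Omega\bar\beta,\qquad n_0\equiv|\beta|^2 .\label{eq:beta}
\end{equation}
We call $\beta$ the \emph{bare field}. For a driven cavity that contains emitters, $n_0$ is the population of the empty cavity. We decompose the signal as
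\begin{equation}
s=\beta+d .
\end{equation}
For the Jaynes--Cummings model, this is the known displacement that turns cavity driving into emitter driving~\cite{alsing,fischer}. Our results involve two exponents, related by $\nu=1/(1+q)$:
\begin{equation}
(q,\nu)=(1,\tfrac12)\ \text{without Kerr modes},\qquad (q,\nu)=(\tfrac14,\tfrac45)\ \text{with Kerr modes}.
\end{equation}

\emph{i) The quantum component is factorially suppressed.} For all $k\ge1$,
\begin{equation}
\av{d^{\dagger k}d^k}\le\frac{(C\Omega^2)^k}{(k!)^{2q}} .\label{eq:d}
\end{equation}
This is proved in Appendices~\ref{app:ss}--\ref{app:decay}. The physical reason is that a state with $k$ excitations decays at a rate proportional to $k$, while a nonlinear element cannot refill it as fast as a linear one would. In particular, if $\beta=0$ and $n_s>0$, then $\g{N}$ decays faster than any geometric sequence, at any driving and any detuning.

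\emph{ii) The bare field sets the high orders.} If $\beta\neq0$, then for all $N\ge1$,
\begin{equation}
\Big(\frac{\Omega}{CN}\Big)^{CN^\nu}\le\frac{\G{N}}{n_0^N}\le e^{CN^\nu}.\label{eq:main}
\end{equation}
This is proved in Appendix~\ref{app:total}. Since $\nu<1$, we obtain our main result: at every driving,
\begin{equation}
\boxed{\ \g{N}=\Big(\frac{n_0}{n_s}\Big)^{N}e^{O(N^\nu\ln N)},\qquad \lim_{N\to\infty}\big[\g{N}\big]^{1/N}=\frac{n_0}{n_s}.\ }\label{eq:law}
\end{equation}
All high orders are therefore bunched if the nonlinear elements dim the signal, and antibunched if they brighten it. When $s$ is a bosonic mode, the probability of finding at least $N$ photons in it is $(n_0^N/N!)\,e^{O(N^\nu\ln N)}$, the tail of the bare field. It is familiar that saturated emitters leave an effectively empty cavity at strong driving~\cite{clemens}. Equation~(\ref{eq:law}) shows that the empty cavity governs the high orders however weak the driving is.

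The lower bound in Eq.~(\ref{eq:main}) also matters at small $N$. It shows that no $\g{N}$ vanishes at finite driving unless $\beta=0$, and that none falls faster than some power of $\Omega$. Reference~\cite{aq} gives an explicit power for $\g{2}$ when the matter has finite capacity. Ours is not explicit, but it holds for every $N$ and for Kerr modes, whose capacity is infinite.

\emph{iii) Cancelled orders are sparse.} If $\beta\neq0$, then
\begin{equation}
\#\big\{N'\le N:\ \g{N'}\to0\ \text{as}\ \Omega\to0\big\}\le CN^\nu .\label{eq:count}
\end{equation}
Moreover, for every $N$ and $\Omega$ there is an order $N'$ such that
\begin{equation}
N\le N'\le N+CN^\nu\qquad\text{and}\qquad \G{N'}/n_0^{N'}\ge(CN)^{-CN^\nu}.\label{eq:window}
\end{equation}
Both are proved in Appendix~\ref{app:total}. The last bound does not involve $\Omega$. Hence, whenever $n_0/n_s$ and the $\g{N}$ have finite limits as $\Omega\to0$, these limits obey $\limsup_N[\g{N}]^{1/N}=n_0/n_s$. Equation~(\ref{eq:count}) is the general form of the rule that an interference acts on isolated photon numbers.

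\section{Two-level systems in the Heitler regime}
\label{sec:2ls}

Let now $\kappa_j=0$ and $\Omega\to0$. The correlators then factorize (Appendix~\ref{app:weak}):
\begin{equation}
\frac{\av{d^{\dagger k}d^l}}{\Omega^{k+l}}\to m_k^*m_l,\qquad \frac{\av{s^{\dagger k}s^l}}{\Omega^{k+l}}\to A_k^*A_l,\qquad A_N=\sum_{k=0}^N\binom Nk\bar\beta^{N-k}m_k ,\label{eq:amp}
\end{equation}
with $m_0=1$. Thus $\g{N}\to|A_N|^2/|A_1|^{2N}$ if $A_1\neq0$. By Eq.~(\ref{eq:d}), $|m_k|\le C^k/(k!)^q$, so $\sum_km_kz^k/k!$ is an entire function of order at most $\nu$. Hadamard's theorem~\cite{titchmarsh} states that an entire function of order less than one, equal to $1$ at the origin, is the product of the factors $1-z/z_j$ over its zeros, and that $\sum_j|z_j|^{-1}<\infty$. (Chabaud \emph{et al.}~\cite{chabaud} used such factorizations to classify non-Gaussian states.) For every network~(\ref{eq:me}), there are therefore unique nonzero numbers $\xi_j$, finitely or countably many, such that
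\begin{equation}
\sum_{N\ge0}A_N\frac{z^N}{N!}=e^{\bar\beta z}\prod_j(1+\xi_jz),\qquad\sum_j|\xi_j|<\infty .\label{eq:product}
\end{equation}

A 2LS in the Heitler regime with $\av{\sigma}\simeq\Omega\xi$ has the generating function $1+\xi z$, and generating functions multiply when independent fields are added. Hence \emph{all the zero-delay correlators are, to lowest order in the driving, those of a laser interfering with independent two-level systems}.

The first two terms in the logarithm of Eq.~(\ref{eq:product}) give the mean field and the squeezing,
\begin{equation}
A_1=\bar\beta+\sum_j\xi_j,\qquad A_2-A_1^2=-\sum_j\xi_j^2 .
\end{equation}
Keeping only these two terms gives the Gaussian admixture of Ref.~\cite{source}. A Gaussian generating function has no zeros, so this truncation is exact to all orders only when there is no $\xi_j$, that is, for coherent light.

For a single 2LS, $A_N=\bar\beta^N(1+N\xi/\bar\beta)$, and at most one order cancels when $\beta\ne0$, as found in Refs.~\cite{source,kim}. For $M$ of them, $A_N/\bar\beta^N=\sum_kN(N-1)\cdots(N-k+1)e_k$, where $e_k$ are the elementary symmetric functions of the $\xi_j/\bar\beta$. This is an arbitrary polynomial in $N$ of degree at most $M$ that equals $1$ at $N=0$. Any $M$ chosen orders can thus be cancelled together, and the constant in Eq.~(\ref{eq:count}) must depend on the system.

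\section{Anharmonic blockade}
\label{sec:kerr}

We stay in the same limit and take one Kerr mode $b$, with $s=\beta+b$. From now on $\delta_c=\Delta_c-i\gamma_c/2$ is the complex detuning of element $c$, and $(\lambda)_k=\lambda(\lambda+1)\cdots(\lambda+k-1)$. The amplitudes are (Appendix~\ref{app:weak})
\begin{equation}
m_k=\frac{y^k}{(\lambda)_k},\label{eq:mk}
\end{equation}
with $\lambda=2\delta_b/U$ and $y=-2f/U$. For $\beta=0$ this gives the known $\g{N}=\prod_{k=1}^{N-1}|\lambda/(\lambda+k)|^2$~\cite{drummond,source}. For $\beta\neq0$, we put $\zeta=-y/\bar\beta$ and find
\begin{equation}
\g{N}=\frac{|\Phi_N|^2}{|\Phi_1|^{2N}},\qquad \Phi_N=\frac{A_N}{\bar\beta^N}={}_1F_1(-N;\lambda;\zeta)=\frac{N!}{(\lambda)_N}L_N^{(\lambda-1)}(\zeta).\label{eq:laguerre}
\end{equation}
The four classes of Ref.~\cite{source} can be read from this formula. Conventional antibunching is the vicinity of $\lambda=0$, and conventional bunching that of $\lambda=-1,-2,\dots$ Unconventional bunching is $\zeta=\lambda$. Unconventional antibunching at order $N$ occurs at the zeros of the Laguerre polynomial.

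Kummer's contiguous relation reads
\begin{equation}
(\lambda+N)\Phi_{N+1}=(2N+\lambda-\zeta)\Phi_N-N\Phi_{N-1}.\label{eq:rec}
\end{equation}
Two consecutive orders never cancel together, since running this relation downwards would give $\Phi_0=0$. The condition $\Phi_2=0$ is $(\zeta-\lambda-1)^2=\lambda+1$, which we solve as $\lambda=w^2-1$ and $\zeta=w^2+w$. Then $n_0/n_s=|1-w|^2$, and
\begin{equation}
\Phi_1=\frac1{1-w},\quad\Phi_3=-\frac{2\Phi_1}{w^2+1},\quad\Phi_4=\frac{5-w}{w^2+2}\Phi_3,\quad\Phi_5=-\frac{3(w^2+4w-9)}{(w^2+2)(w^2+3)}\Phi_3 .\label{eq:w}
\end{equation}

Cancelling $\g{2}$ need not bunch any other order. Suppose $\epsilon=|1-w|\le1/4$, so that $|\lambda|\le9/16$. For $N\ge2$ we then have $|2N-1-w|\le2|\lambda+N|$ and $N\le\frac32|\lambda+N|$, and Eq.~(\ref{eq:rec}) gives
\[
\sqrt{\g{N+1}}\le2\epsilon\sqrt{\g{N}}+\tfrac32\epsilon^2\sqrt{\g{N-1}} .
\]
Since $\g{1}=1$ and $2\epsilon+\frac32\epsilon^2<1$, induction yields
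\begin{equation}
\g{2}=0,\qquad \g{N}\le\tfrac94\epsilon^4<0.01\quad\text{for all }N\ge3 .\label{eq:allanti}
\end{equation}
Here conventional and unconventional antibunching meet. Their combination was proposed in Ref.~\cite{tuning}, and Eq.~(\ref{eq:allanti}) shows that it suppresses every order.

\section{Jaynes--Cummings blockade}
\label{sec:jc}

We couple a cavity $a$ to a 2LS $\sigma$ with strength $g$, and detect $s=a$. The bare field is $\beta=-\Omega f_a/\delta_a$. At vanishing driving and without dephasing, Appendix~\ref{app:weak} shows that Eq.~(\ref{eq:mk}) holds again, and so does Eq.~(\ref{eq:laguerre}) for $f_a\neq0$, with
\begin{equation}
\lambda=\frac{\delta_a\delta_\sigma-g^2}{\delta_a^2},\qquad y=\frac{g}{\delta_a^2}\Big(f_\sigma-\frac{gf_a}{\delta_a}\Big),\qquad\zeta=\frac{g}{\delta_a}\frac{f_\sigma}{f_a}-\frac{g^2}{\delta_a^2}.\label{eq:jc}
\end{equation}
For all $N$, the model thus has the statistics of a homodyned anharmonic oscillator with a complex nonlinearity, and all of Section~\ref{sec:kerr} applies. This identifies the polynomials of Ref.~\cite{aq} for this model, and extends its result on $\g{2}$ and $\g{3}$ to every pair of consecutive orders.

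The solution also shows that the exponents without Kerr modes are optimal. Equation~(\ref{eq:mk}) attains $q=1$. At $\Delta_a=\Delta_\sigma=0$ we have $\lambda>0$, and $f_\sigma$ can be chosen so that $\zeta<0$. All the terms of $\Phi_N$ are then positive. Keeping the one with $k=\lfloor\sqrt{N|\zeta|}/2\rfloor$ gives $\Phi_N\ge[N|\zeta|/(k(\lambda+k))]^k\ge2^k$ for large $N$. So $\nu=1/2$ cannot be lowered in the upper bound of Eq.~(\ref{eq:main}), which is uniform in $\Omega$.

\subsection{Conventional statistics}

Driving the emitter is known to give a better blockade than driving the cavity~\cite{birnbaumth,hamsen}. The two cases in fact follow different laws, at any driving. With $f_a=0$ there is no bare field, and $\G{N}\le(C\Omega^2)^N/(N!)^2$. With $f_a\neq0$, even on resonance with a dressed state, $\g{N}$ decays at best geometrically. For cavity driving alone, the ratio is $n_0/n_s\to|1-g^2/(\delta_a\delta_\sigma)|^2$ as $\Omega\to0$ without dephasing.

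\subsection{Unconventional statistics}

For cavity driving alone, $\Phi_2=0$ is the known condition $g^2=-\delta_\sigma(\delta_a+\delta_\sigma)$~\cite{source}. There, $n_0/n_s=|2\delta_a+\delta_\sigma|^2/|\delta_a|^2$. The imaginary part of the condition is $\Delta_a=-(2+\gamma_a/\gamma_\sigma)\Delta_\sigma$, so $|\Delta_\sigma|\le|\Delta_a|/2$ and $n_0/n_s\ge9/4$. In this configuration, the high-order bunching expected in Ref.~\cite{source} does occur, and is exponentially large.

The cancelled order need not be unique, however. At $\Delta_a=\Delta_\sigma=0$ we have $\zeta=4g^2/\gamma_a^2$ and $\lambda=\zeta+\gamma_\sigma/\gamma_a$. Taking $w=-2-\sqrt{13}$ in Eq.~(\ref{eq:w}), we find that at vanishing driving
\begin{equation}
\gamma_\sigma=(1+\sqrt{13})\gamma_a,\quad 4g^2=(15+3\sqrt{13})\gamma_a^2\qquad\Longrightarrow\qquad\g{2}=\g{5}=0 ,
\end{equation}
while $\g{3}$ and $\g{4}$ are nonzero. This needs only one laser and no external homodyning.

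\section{Microcavity-polariton blockade}
\label{sec:pol}

We now replace the 2LS by excitons $b$ with interaction $U\neq0$, and drive only the cavity ($f_a=1$). Equation~(\ref{eq:law}) gives, at any driving and with any exciton dephasing,
\begin{equation}
\lim_{N\to\infty}\big[\g{N}\big]^{1/N}=\frac{4\Omega^2}{(\gamma_a^2+4\Delta_a^2)\av{a^\dagger a}} .
\end{equation}
The interaction enters only through the population. At $U=0$ the excitons are themselves linear, the bare field changes, and the limit is $1$.

On the bare cavity resonance $\Delta_a=0$, the limit exceeds $1$ for every $\Omega$ and every $g\neq0$. Indeed, the balance of excitations reads
\[
\gamma_a\av{a^\dagger a}+\gamma_b\av{b^\dagger b}=-2\Omega\,{\rm Im}\av{a}\le2\Omega\av{a^\dagger a}^{1/2},
\]
so $\av{a^\dagger a}<n_0$ as soon as $\av{b^\dagger b}>0$. If $\av{b^\dagger b}$ vanished, the equation for $\av{b}$ would give $\av{a}=0$, hence $\av{a^\dagger a}=0$, against Eq.~(\ref{eq:main}). The same argument applies to any number of 2LS in the cavity. In all these systems, the high orders diverge geometrically at the cavity frequency.

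\section{Summary, Discussion and Conclusion}
\label{sec:end}

For the whole class of networks~(\ref{eq:me}), the bare field decides the high-order photon statistics. Without it, multiphoton emission is factorially suppressed. With it, $\g{N}$ follows $(n_0/n_s)^N$ up to a subexponential factor, and exact cancellations occur only at vanishing driving and on a sparse set of orders. This division cuts across that between resonances and interferences. The dressed-state blockade of a driven cavity has a bare field, while the unconventional blockade of two Kerr cavities~\cite{liew} has none.

Our constants are not optimized. For weak nonlinearities, the asymptotic regime may start at orders far beyond those that can be measured. We do not claim that the exponent $4/5$, or the logarithm in Eq.~(\ref{eq:law}), is optimal. Finite delays, thermal noise and incoherent pumping are not covered. The absence of two-photon driving is essential, since such a drive can block a displaced Kerr mode exactly at finite intensity~\cite{lingenfelter}.

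\appendix
\section*{Appendices}

\section{Steady states and removal of the bare field}
\label{app:ss}

Let $X=\sum_jn_j$. Its eigenspaces are finite-dimensional. We write $\rho_{nm}$ for the corresponding blocks of $\rho$ and $p_n=\Tr\rho_{nn}$. Positivity gives $\|\rho_{nm}\|_1\le\sqrt{p_np_m}$. A steady state is a density matrix for which every block of Eq.~(\ref{eq:me}) vanishes. Uniqueness is not needed. By the Cauchy--Schwarz inequality, $\sum_jv_jc_j$ has norm at most $|v|\sqrt n$ on the eigenspace $X=n$. Also $\sum_{jk}\Gamma_{jk}c_j^\dagger c_k\ge X$ in our units.

Stationarity of $p_0+\dots+p_{n-1}$ gives
\[
np_n\le\sum_{jk}\Gamma_{jk}\Tr(c_j^\dagger c_k\rho_{nn})=-2\Omega\,{\rm Im}\Tr(V\rho_{n,n-1})\le2\Omega|f|\sqrt{np_np_{n-1}},
\]
and hence the Poisson bound
\begin{equation}
p_n\le(2\Omega|f|)^{2n}/n! .\label{eq:poisson}
\end{equation}
The same bound holds for the model truncated at any maximal $X$, so steady states exist by compactness. It also shows that $\av{r^X}<\infty$ for every $r>0$. All the traces below therefore converge absolutely.

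The matrix $h_{\rm lin}$ is invertible because $\Gamma>0$. Extend $\alpha$ by zero on the nonlinear elements and substitute $c_j\to c_j+\alpha_j$, which is a unitary displacement. The terms linear in the operators change Eq.~(\ref{eq:me}) only through $\Omega f\to\Omega f+h\alpha$, and the constants cancel. The new $f$ does not depend on $\Omega$, and by Eq.~(\ref{eq:beta}) it vanishes on the linear modes.

From now on we work in this frame. \emph{Only the nonlinear elements are driven}, $d=\sum_ju_jc_j$, and Eq.~(\ref{eq:poisson}) holds with the new $f$.

\section{Transformation of a driven Kerr mode}
\label{app:kerr}

The driving of a 2LS is a bounded operator. That of a Kerr mode is not, but its raising part can be traded for bounded terms by a non-unitary transformation of the Schrieffer--Wolff type~\cite{sw}, which can be summed exactly. Let $n=b^\dagger b$ and $H_U=Un(n-1)/2$. For $K\ge2$ and $0<|\mu|\le K^{3/2}/2$, define
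\[
\Lambda=n+K,\qquad R=\mu\,b^\dagger\Lambda^{-1}.
\]
Acting on Fock states, one finds
\[
[n,R]=R,\qquad[b^\dagger,R]=R^2/\mu,\qquad[H_U,R]=U\mu b^\dagger-UKR .
\]
Since $R$ only raises $n$, each matrix element of $e^ROe^{-R}=\sum_k{\rm ad}_R^k(O)/k!$ is a finite sum for the operators $O$ used here. For $n$, $b^\dagger$ and $H_U$ the series terminates:
\[
e^Rne^{-R}=n-R,\qquad e^Rb^\dagger e^{-R}=b^\dagger+E^+,\qquad e^RH_Ue^{-R}=H_U-U\mu b^\dagger+UKR+\tfrac U2R^2,
\]
with $E^+=-R^2/\mu$. Therefore
\begin{equation}
e^R(H_U+U\mu b^\dagger)e^{-R}=H_U+UKR-\tfrac U2R^2 .\label{eq:sw}
\end{equation}

For $b$, let $Q_k(\Lambda)=1/[(\Lambda-1)_k(\Lambda)_k]$. Then $[R,b]=-\mu(K-1)Q_1(\Lambda)$ and
\[
[R,b^{\dagger k-1}Q_k(\Lambda)]=\mu b^{\dagger k}\Big[\frac{Q_k(\Lambda)}{\Lambda+k-1}-\frac{Q_k(\Lambda+1)}{\Lambda}\Big]=\mu(k+1)b^{\dagger k}Q_{k+1}(\Lambda).
\]
It follows that
\[
e^Rbe^{-R}=b+E^-,\qquad E^-=-(K-1)\sum_{k\ge1}\mu^kb^{\dagger k-1}Q_k(\Lambda).
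\]
We have $(K-1)/(\Lambda-1)_k\le K^{1-k}$ and $\sqrt{(n+1)_{k-1}}/(\Lambda)_k\le K^{-(k+1)/2}$. So the $k$th term of $E^-$ has norm at most $(|\mu|/K)(|\mu|K^{-3/2})^{k-1}$. Altogether,
\begin{equation}
\|R\|\le|\mu|K^{-1/2},\qquad\|E^\pm\|\le2|\mu|/K .\label{eq:norms}
\end{equation}
For $\mu=0$ we set $R=E^\pm=0$. Finally, $r^ne^{\pm R}r^{-n}=e^{\pm rR}$ is bounded, so the transformation keeps all exponential moments finite.

\section{Factorial decay of the quantum component}
\label{app:decay}

We conjugate the master equation with exponential weights, in the manner of Combes and Thomas~\cite{ct}. For a parameter $t\ge1$, on which no constant will depend, let
\[
D(t)=\prod_j\eta_j^{n_j},\qquad\eta_j=\begin{cases}t^{1/2}/\Omega&\text{for bosonic modes,}\\ t^{1/3}/\Omega&\text{for 2LS,}\end{cases}\qquad Z(t)=\Tr[D(t)^2\rho].
\]
Put $\theta=1/(2q+1)$, which is $1/3$ without Kerr modes and $2/3$ with them. We will show that $Z(t)\le e^{Ct^\theta}$.

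For each Kerr mode, apply Appendix~\ref{app:kerr} with $\mu_j=t^{1/2}f_j/U_j$ and $K=K_0t^{1/3}$. Here $K_0\ge2$ is fixed so that $K_0^{3/2}\ge2|f_j/U_j|$ for all these modes. For the other elements, set $R_j=E_j^\pm=0$. With $R=\sum_jR_j$, Eq.~(\ref{eq:norms}) gives
\[
\|R_j\|,\ \|R\|\le Ct^{1/3},\qquad\|E_j^\pm\|\le Ct^{1/6}.
\]
Let $W=e^RD$ and $\tilde O=WOW^{-1}$. Then $c_j$ becomes $\tilde c_j=\eta_j^{-1}(c_j+E_j^-)$, and $c_j^\dagger$ becomes $\eta_j(c_j^\dagger+E_j^+)$.

Write $\av{\cdot}_t$ for averages in the normalized state proportional to $W\rho W^\dagger$, and $\bar X=\av{X}_t$. Multiplying the stationary Eq.~(\ref{eq:me}) by $W$ on the left and $W^\dagger$ on the right, and taking the trace, we get
\begin{equation}
0=2\,{\rm Im}\av{\tilde H}_t+\sum_{jk}\Gamma_{jk}\av{(\tilde c_j)^\dagger\tilde c_k}_t+\sum_j\kappa_j\Big\langle\tilde n_j^\dagger\tilde n_j-\tfrac12\big(\tilde n_j^2+\tilde n_j^{\dagger2}\big)\Big\rangle_t .\label{eq:balance}
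\end{equation}
We bound its terms in turn, using $|\av{Ec_k}_t|,|\av{c_k^\dagger E}_t|\le\|E\|\bar X^{1/2}$ for bounded $E$.
\begin{itemize}
\item The quadratic part of $\tilde H$ is $\sum_{jk}h_{jk}(\eta_j/\eta_k)(c_j^\dagger+E_j^+)(c_k+E_k^-)$. The untransformed operator $\sum_{jk}h_{jk}c_j^\dagger c_k$ contributes at most $-\bar X$. The ratio $\eta_j/\eta_k$ is $1$ except between a boson and a 2LS, where it is $t^{\pm1/6}$ and the 2LS operator has norm one. The remainder thus contributes at most $C(t^{1/6}\bar X^{1/2}+t^{1/3})$.
\item The raising part of the driving is absent on the linear modes. On a 2LS it is $t^{1/3}f_jc_j^\dagger$, of norm at most $Ct^{1/3}$. On a Kerr mode, $D$ turns it into $U_j\mu_jc_j^\dagger$, and it combines with the interaction as in Eq.~(\ref{eq:sw}). There $H_U$ is Hermitian and drops out, and the rest has norm at most $Ct^{2/3}$.
\item The lowering part is $\sum_j(\Omega/\eta_j)f_j^*(c_j+E_j^-)$. As $\Omega/\eta_j\le\Omega_{\max}^2t^{-1/3}$, it contributes at most $C(\bar X^{1/2}+1)$.
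\item The second term of Eq.~(\ref{eq:balance}) is at most $2\|\Gamma\|\Omega_{\max}^2t^{-2/3}(\bar X+\sum_j\|E_j^-\|^2)\le Ct^{-2/3}\bar X+C$.
\item Since $\tilde n_j=n_j-R_j$, each operator in the dephasing term equals
\[
\tfrac12(R_j-R_j^\dagger)^\dagger(R_j-R_j^\dagger)+\tfrac12\big([R_j^\dagger,R_j]-R_j-R_j^\dagger\big).
\]
It vanishes for a 2LS and has norm at most $Ct^{2/3}$ for a Kerr mode.
\end{itemize}
Summing, $\bar X\le C(t^{1/6}\bar X^{1/2}+t^{-2/3}\bar X+t^\theta)$. So there are constants $t_0\ge2$ and $C_0$, independent of $\Omega$, such that
\begin{equation}
\bar X\le C_0t^\theta\qquad\text{for }t\ge t_0 .
\end{equation}

Let $\Pi$ project on $X\le2C_0t^\theta$. Markov's inequality gives $\Tr(W\rho W^\dagger)\le2\Tr(\Pi W\rho W^\dagger)$. Since $R$ raises $X$, we have $\Pi e^R=\Pi e^R\Pi$. Using also $\|e^{\pm R}\|\le e^{\|R\|}$ and $D(t)^2\le2^XD(t/2)^2$, we obtain for $t\ge t_0$
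\[
Z(t)\le e^{2\|R\|}\Tr(W\rho W^\dagger)\le2e^{4\|R\|}\Tr[\Pi D(t)^2\rho]\le e^{Ct^\theta}Z(t/2).
\]
For $1\le t\le t_0$, Eq.~(\ref{eq:poisson}) gives $Z(t)\le\sum_n(t_0/\Omega^2)^np_n\le e^{4|f|^2t_0}$. Iterating and summing the geometric series in the exponent yields $Z(t)\le e^{Ct^\theta}$ for all $t\ge1$.

If there are $M$ two-level systems, then $D(t)^2\ge t^{-M/3}(t/\Omega^2)^X$. Hence $p_n\le t^{M/3}(\Omega^2/t)^ne^{Ct^\theta}$. For $n\ge1$ we choose $t=n^{1/\theta}$ and use $n!\le n^n$:
\begin{equation}
p_n\le\frac{(C\Omega^2)^n}{(n!)^{2q+1}} .
\end{equation}
Equation~(\ref{eq:d}) follows, because
\[
\av{d^{\dagger k}d^k}\le|u|^{2k}\sum_{n\ge k}\frac{n!}{(n-k)!}\,p_n\le\frac{(C|u|^2\Omega^2)^k}{(k!)^{2q}}\,e^{C\Omega_{\max}^2}.
\]

\section{Correlations of the total signal}
\label{app:total}

Let $\beta\neq0$ and $T=d/\beta$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Then $\G{N}/n_0^N=\|(1+T)^N\rho^{1/2}\|_2^2$. By Eq.~(\ref{eq:d}), there is a constant $C_1$, independent of $\Omega$, with
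\begin{equation}
|\av{T^k}|\le\|T^k\rho^{1/2}\|_2\le C_1^k/(k!)^q .\label{eq:T}
\end{equation}

\subsection{Upper bound}

For $x\ge0$, $\sum_kx^k/(k!)^{1+q}\le(\sum_kx^{k\nu}/k!)^{1+q}=e^{(1+q)x^\nu}$. Therefore
\[
\|(1+T)^N\rho^{1/2}\|_2\le\sum_k\frac{(C_1N)^k}{(k!)^{1+q}}\le e^{CN^\nu}.
\]

\subsection{Lower bound}

We invert $(1+T)^N$ approximately with a polynomial of low degree. Let $P(z)=\sum_{k=0}^L\binom{-N}kz^k$, so that
\[
P(z)(1+z)^N=1+\sum_{j=L+1}^{L+N}r_jz^j .
\]
The coefficients of both factors are bounded in modulus by those of $(1-z)^{-N}$. Hence $|r_j|\le\binom{2N+j-1}j\le(3N+L)^j/j!$. With Eq.~(\ref{eq:T}) and $j!\ge(j/e)^j$,
\[
|r_j\av{T^j}|\le\Big[\frac{C_1e^{1+q}(3N+L)}{L^{1+q}}\Big]^j\qquad(j>L).
\]
Take $L=\lceil C_2N^\nu\rceil$. Then $(3N+L)/L^{1+q}\le3C_2^{-1-q}+C_2^{-q}$, so the bracket is at most $1/3$ for a large enough constant $C_2$. Since $\sum_{j\ge1}3^{-j}=1/2$,
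\begin{equation}
\tfrac12\le\big|\av{P(T)(1+T)^N}\big|\le\|P(T)^\dagger\rho^{1/2}\|_2\,\|(1+T)^N\rho^{1/2}\|_2 .\label{eq:half}
\end{equation}
To bound the first factor, note that
\[
\av{d^kd^{\dagger k}}\le|u|^{2k}\sum_n\frac{(n+k)!}{n!}\,p_n\le(2|u|^2)^kk!\sum_n2^np_n\le C^{k+1}k! .
\]
Together with $|\binom{-N}k|\le(N+L)^k/k!$ and $L\le CN$, this gives $\|P(T)^\dagger\rho^{1/2}\|_2\le(CN/\Omega)^L$. Equation~(\ref{eq:half}) then yields the lower bound in Eq.~(\ref{eq:main}).

\subsection{Photon-number tail}

Let $s$ be a bosonic mode, fix $\Omega$, and let $\mathcal P_N$ be the probability that $s^\dagger s\ge N$. Markov's inequality gives $\mathcal P_N\le\G{N}/N!$. Conversely, for $n\ge N$ and any $k\ge1$, we have $\binom nN\le\binom{N+k}N[1+\binom n{N+k}]$. Averaging,
\[
\frac{\G{N}}{N!}\le\binom{N+k}N\mathcal P_N+\frac{\G{N+k}}{N!\,k!}.
\]
Take $k=\lceil C_3N^\nu\rceil$, so that $\ln k!\sim\nu C_3N^\nu\ln N$. For $C_3$ large enough and all large $N$, Eq.~(\ref{eq:main}) makes the last term at most half the left side. Hence $\mathcal P_N\ge\G{N}/[2N!(N+k)^k]$, which gives the tail stated in Section~\ref{sec:main}.

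\subsection{Cancelled orders}

Define $\varphi_\Omega(z)=\sum_k\binom zk\av{T^k}$. Then $\varphi_\Omega(0)=1$ and $|\varphi_\Omega(N)|^2=|\av{(1+T)^N}|^2\le\G{N}/n_0^N$.

Write $P(z)=\sum_{i=0}^L\pi_i(1+z)^i$. The coefficients obey $\sum_i|\pi_i|\le\sum_{k\le L}2^k|\binom{-N}k|\le(CN)^L$. The first inequality of Eq.~(\ref{eq:half}) reads $|\sum_i\pi_i\varphi_\Omega(N+i)|\ge1/2$. So $|\varphi_\Omega(N+i)|\ge\frac12(CN)^{-L}$ for some $i\le L$, which is Eq.~(\ref{eq:window}).

For complex $z$, $|\binom zk|\le(|z|+k)^k/k!\le(2|z|)^k/k!+(2e)^k$. By Eq.~(\ref{eq:T}), $\varphi_\Omega$ is therefore entire, with $|\varphi_\Omega(z)|\le Ce^{C|z|^\nu}$ uniformly in $\Omega$. By Montel's theorem, it converges locally uniformly along some sequence $\Omega\to0$ to an entire function $\varphi$, with the same bound and $\varphi(0)=1$.

The ratio $n_s/n_0$ is bounded, by Eq.~(\ref{eq:main}). So $\g{N'}\to0$ implies $\G{N'}/n_0^{N'}\to0$, and hence $\varphi(N')=0$. By Jensen's formula, $\varphi$ has at most $\log_2\max_{|z|=2N}|\varphi(z)|\le CN^\nu$ zeros in $|z|\le N$. This proves Eq.~(\ref{eq:count}).

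\section{Wavefunction amplitudes at vanishing driving}
\label{app:weak}

The pure-state limit is standard~\cite{cbr,lu,aq}, and we include a short proof. Let $\kappa_j=0$, and let $H_n$ be the restriction of $H$ at $\Omega=0$ to $X=n$. By Eq.~(\ref{eq:poisson}), the blocks $\varrho_{nm}=\rho_{nm}/\Omega^{n+m}$ are bounded, and $\varrho_{00}\to1$. The master equation gives
\[
H_n\varrho_{nm}-\varrho_{nm}H_m^\dagger+V^\dagger\varrho_{n-1,m}-\varrho_{n,m-1}V=O(\Omega^2).
\]
The eigenvalues of $H_n$ have imaginary part at most $-n/2$. So $\varrho\mapsto H_n\varrho-\varrho H_m^\dagger$ is invertible unless $n=m=0$. By induction on $n+m$,
\begin{equation}
\varrho_{nm}\to|\psi_n\rangle\langle\psi_m|,\qquad|\psi_0\rangle=|0\rangle,\qquad H_n|\psi_n\rangle=-V^\dagger|\psi_{n-1}\rangle .\label{eq:psi}
\end{equation}
In $\av{d^{\dagger k}d^l}$, the blocks other than $\rho_{lk}$ contribute $O(\Omega^{k+l+2})$, again by Eq.~(\ref{eq:poisson}). This gives Eq.~(\ref{eq:amp}) with $m_k=\langle0|d^k|\psi_k\rangle$.

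\subsection{Anharmonic oscillator}

With $|\psi_n\rangle=m_nb^{\dagger n}|0\rangle/n!$, Eq.~(\ref{eq:psi}) reads $[\delta_b+U(n-1)/2]m_n=-fm_{n-1}$. This is Eq.~(\ref{eq:mk}).

\subsection{Jaynes--Cummings model}

In the displaced frame only the 2LS is driven, with $f=f_\sigma-gf_a/\delta_a$. For $n\ge1$ write
\[
|\psi_n\rangle=m_n\frac{a^{\dagger n}}{n!}|0\rangle+m_n'\frac{\sigma^\dagger a^{\dagger n-1}}{(n-1)!}|0\rangle .
\]
Since $\sigma^{\dagger2}=0$, the two components of Eq.~(\ref{eq:psi}) are
\[
\delta_am_n+gm_n'=0,\qquad gm_n+[\delta_\sigma+(n-1)\delta_a]m_n'=-fm_{n-1}.
\]
Eliminating $m_n'$ gives $\delta_a^2(\lambda+n-1)m_n=gfm_{n-1}$. The factor $\lambda+n-1$ is nonzero because $H_n$ is invertible. This proves Eq.~(\ref{eq:mk}) with the parameters~(\ref{eq:jc}).

\end{document}
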